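\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}

\newcommand\E{\mathbb{E}}

\title{A short proof that the expected number of faces in a random embedding is at most linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent uniformly random local rotations at the vertices of a graph determine a random 2-cell embedding. Campion Loth and Mohar \cite{CM} proved that for a multigraph of order $n$ the expected number of faces is at most $n+\sum_i H_{\mu_i}$, where $H_k$ is the $k$th harmonic number and $\mu_i$ is the largest edge-multiplicity at vertex $i$, with loops counted twice. We give a short, self-contained proof in which the faces are traced one at a time, each from both of its ends. The same argument lowers their bound for simple graphs from $\frac{\pi^2}{6}n$ to $\frac32 n$, and gives the optimal coefficient of $H_{\mu_i}$ for loopless multigraphs.
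\end{abstract}

\section{Introduction}

Graphs in this note may have loops and parallel edges. Every edge consists of two half-edges, called \emph{darts}. A \emph{local rotation} at a vertex is a cyclic order of the darts at that vertex, and a \emph{rotation system} is a choice of one local rotation per vertex. Rotation systems encode the 2-cell embeddings of a graph in oriented surfaces, each component being embedded separately; see \cite{MT01}. A \emph{random embedding} is given by a uniformly random rotation system, and $F$ denotes its number of faces. Through Euler's formula, $\E[F]$ determines the average genus, a basic parameter of random topological graph theory \cite{Wh94}.

Stahl \cite{St91} bounded $\E[F]$ by $n\log n$ for simple graphs of order $n$. Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{multistars} conjectured that the correct bound is $O(n)$, and more generally $O(n\log(2\mu))$ when edge-multiplicities are at most $\mu$. Nothing smaller is possible. Writing $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$, a chain of $n/2$ dipoles with $\mu$ edges each, linked by cut edges, has $\E[F]\ge\frac12n(H_\mu-1)$; see \cite{multistars,CM}.

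Both conjectures were proved by Campion Loth and Mohar. For a graph on the vertex set $\{1,\dots,n\}$, let $\mu_{ij}$ be the number of edges joining $i$ and $j$, and let $\mu_i$ be the largest of the numbers $2\mu_{ii}$ and $\mu_{ij}$ $(j\neq i)$.

\begin{theorem}[\cite{CM}]\label{thm:main}
Every graph of order $n$ satisfies
$$\E[F]\le n+\sum_{i=1}^n H_{\mu_i}.$$
In particular, $\E[F]\le n(H_{2\mu}+1)$ if all edge-multiplicities are at most $\mu$.
\end{theorem}

The proof in \cite{CM}, which is the only earlier one we know, inserts the edges one by one in a greedy order. Each insertion affects up to four partial faces and may close two faces. The next edge is found by a pigeonhole argument over all partial faces. Certain ``bad'' partial faces escape that argument, and they require a second kind of random step, an induction limiting their number and lifetime, and a separate charging scheme.

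We give a simpler proof of Theorem~\ref{thm:main}. We reveal corners instead of edges and, once the loops are out of the way, we work on a single face at a time. This face can close only when its two ends are at the same vertex. While they are at different vertices $i$ and $j$, at most $\mu_{ij}$ extensions bring them together. Our only decision is which end to extend, and with the right choice the whole estimate telescopes.

Two ingredients come from earlier work. Revealing a rotation system corner by corner, and noting that at most one outcome of each step closes a face, is Stahl's method \cite{St95}; see also \cite[Section~2]{logarithmic}. From \cite{CM} we take the idea of choosing the order of exposure adaptively, so that a face closes with probability about $\mu_{ij}$ divided by the product of two remaining degrees. To our knowledge, the two-ended tracing rule and its analysis are new. The proof below does not rely on any result from these papers.

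We also obtain two improvements. For simple graphs, Theorem~\ref{thm:simple} replaces the bound $\frac{\pi^2}{6}n$ of \cite{CM} by $\frac32n$; the bound $\frac13n+1$ conjectured there is not settled here. For loopless graphs, Theorem~\ref{thm:loopless} halves the coefficient of $H_{\mu_i}$, which matches the chain of dipoles up to an additive $O(n)$.

\section{Random embeddings}

Let $d_i$ be the degree of vertex $i$, and let $e_i=d_i-2\mu_{ii}$ be the number of non-loop edges at $i$. An isolated vertex accounts for one face and adds at least $1$ to the bound in each of our theorems, so we assume that there are no isolated vertices.

We view a dart $x$ as its edge directed away from the vertex of $x$, and write $\bar x$ for the other dart of that edge. A rotation system is then a permutation $\sigma$ which is cyclic on the darts at each vertex, and the faces are the cycles of the permutation $x\mapsto\sigma(\bar x)$. A \emph{corner} at $i$ is a pair $(y,\sigma(y))$, where $y$ is a dart at $i$. It makes $\sigma(y)$ follow $\bar y$ along a face.

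Choose $\sigma$ uniformly at random and reveal its corners one at a time. The corners revealed so far link the darts into \emph{closed faces} and maximal unfinished walks, called \emph{partial faces}. Initially each dart is a partial face by itself. A \emph{step} selects one end of a partial face $P$ and reveals the corner there. That is, it reveals $\sigma(\bar x)$ for the last dart $x$ of $P$, or $\sigma^{-1}(z)$ for the first dart $z$ of $P$. This attaches some partial face to the selected end, and a face is closed exactly when the attached partial face is $P$ itself.

Let $k_i$ denote the current number of hidden corners at $i$, and put
$$c(k)=\max(k-1,1).$$

\begin{observation}\label{obs:uniform}
Suppose that each step is selected using only the outcomes of earlier steps. Given these outcomes, a step at vertex $i$ attaches a partial face which is uniformly distributed among $c(k_i)$ candidates. In particular, it closes a face with probability at most $1/c(k_i)$.
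\end{observation}

\begin{proof}
All rotation systems containing the revealed corners produce the same earlier steps, so $\sigma$ is uniform among them. The revealed corners split the darts at $i$ into $k_i$ blocks of consecutive darts, and all cyclic orders of these blocks are equally likely. Hence the block after (or before) a given block is uniform among the other $k_i-1$ blocks, or is the block itself if $k_i=1$. Different blocks give different partial faces.
\end{proof}

Define the current \emph{weight} of a vertex $i$ with $k_i\ge1$ by
$$w(i)=\frac{1}{c(k_i)+\mu_i}.$$
We reveal the corners in the following order, making all free choices by some fixed rule.

\bigskip

\noindent
{\bf Tracing Process.}

\smallskip
\noindent
\emph{Phase 1.} For each dart $x$ that belongs to a loop, reveal $\sigma(\bar x)$.

\smallskip
Now $k_i=e_i$ for every $i$. Each partial face consists of some loops, possibly none, followed by one non-loop dart. Call these partial faces \emph{links}. No link starts and ends at the same vertex, and for $i\ne j$ there are exactly $\mu_{ij}$ links from $i$ to $j$.

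\smallskip
\noindent
\emph{Phase 2.} Take a link and call it $W$. Repeatedly extend $W$ by revealing the corner at the end whose vertex has the larger weight (either end in case of a tie). When $W$ closes, take an unused link as the new $W$. Stop when all corners have been revealed.

\bigskip

Throughout Phase 2, every partial face other than $W$ is a link. Observation~\ref{obs:uniform} alone would bound $\E[F]$ by the sum of $1/c(k_i)$ over all steps. The next lemma shows that we may subtract one weight for each step of Phase~2.

\begin{lemma}\label{lem:saving}
We have
$$\E[F]\le\sum_{i=1}^n\left(\sum_{k=1}^{d_i}\frac1{c(k)}-\sum_{k=1}^{e_i}\frac1{c(k)+\mu_i}\right).$$
\end{lemma}

\begin{proof}
Let $X_t$ be the indicator that step $t$ closes a face, and let $\E_t$ denote expectation conditioned on the steps before $t$. If step $t$ is made at vertex $i$, let $c_t$ and $w_t$ be the values of $c(k_i)$ and $w(i)$ just before it. In Phase 1 we use $\E_t[X_t]\le1/c_t$.

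For a step $t$ of Phase 2, put $Y_t=w_t$ if both ends of $W$ are at the same vertex just before that step, and $Y_t=0$ otherwise. Put $Y_t=0$ also after the last step. We claim that every step of Phase 2 satisfies
\begin{equation}\label{eq:step}
\E_t[X_t+Y_{t+1}-Y_t]\le\frac1{c_t}-w_t .
\end{equation}

Case 1: Both ends of $W$ are at the same vertex. Then $Y_t=w_t$ and $\E_t[X_t]\le1/c_t$. After the step, $W$ has been extended by a link or replaced by a link, or the process is over. Since the ends of a link are at different vertices, $Y_{t+1}=0$. This gives \eqref{eq:step}.

Case 2: The step is made at $i$, and the other end of $W$ is at $j\ne i$. Then $X_t=Y_t=0$, and the step attaches one of $c_t$ equally likely links. These all start at $i$ or all end at $i$, so at most $\mu_{ij}\le\mu_i$ of them have their other end at $j$. Such a link gives $Y_{t+1}=w(j)\le w_t$, because we extended the heavier end and the step did not change $w(j)$. Any other link gives $Y_{t+1}=0$. Therefore
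$$\E_t[Y_{t+1}]\le\frac{\mu_i}{c_t}\cdot\frac1{c_t+\mu_i}=\frac1{c_t}-w_t,$$
and again \eqref{eq:step} holds.

The number of steps in each phase does not depend on $\sigma$. Take expectations and sum over all steps. The terms $Y_{t+1}-Y_t$ telescope to zero, since Phase 2 starts with a link. Thus
$$\E[F]\le\E\Biggl[\,\sum_{\text{all steps }t}\frac1{c_t}-\sum_{t\text{ in Phase 2}}w_t\Biggr].$$
In every run, the steps at vertex $i$ are made with $k_i=d_i,d_i-1,\dots,1$, and the last $e_i$ of them belong to Phase 2. So the expression in brackets always equals the stated bound.
\end{proof}

It remains to estimate the contribution of a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $c(k)\le k$ and $e_i+\mu_i\ge e_i+2\mu_{ii}=d_i$, we have
$$\sum_{k=1}^{e_i}\frac1{c(k)+\mu_i}\ge H_{e_i+\mu_i}-H_{\mu_i}\ge H_{d_i}-H_{\mu_i}.$$
Also $\sum_{k=1}^{d_i}1/c(k)=1+H_{d_i-1}<1+H_{d_i}$. Hence vertex $i$ contributes less than $1+H_{\mu_i}$ to the bound in Lemma~\ref{lem:saving}. The second assertion follows from $\mu_i\le2\mu$.
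\end{proof}

For simple graphs, the bound in Lemma~\ref{lem:saving} can be evaluated exactly.

\begin{theorem}\label{thm:simple}
Every simple graph of order $n$ satisfies $\E[F]<\frac32n$.
\end{theorem}

\begin{proof}
Here $\mu_i=1$ and $e_i=d_i$, so vertex $i$ contributes
$$\frac12+\sum_{c=1}^{d_i-1}\left(\frac1c-\frac1{c+1}\right)=\frac32-\frac1{d_i}.\qedhere$$
\end{proof}

A small change of weights gives the optimal leading term when there are no loops.

\begin{theorem}\label{thm:loopless}
Every loopless graph of order $n$ satisfies
$$\E[F]<\frac65\,n+\frac12\sum_{i=1}^nH_{\mu_i}.$$
\end{theorem}

\begin{proof}
Run the process with $w(i)=1/\bigl(c(k_i)+\min(c(k_i),\mu_i)\bigr)$. In Case 2 of Lemma~\ref{lem:saving}, at most $m=\min(c_t,\mu_i)$ candidates have their other end at $j$, and $\frac{m}{c_t}w_t=\frac1{c_t}-w_t$. So \eqref{eq:step} still holds, and the rest of that proof is unchanged. As $e_i=d_i$, vertex $i$ now contributes at most
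$$\frac12+\sum_{c=1}^{\mu_i}\frac1{2c}+\sum_{c>\mu_i}\left(\frac1c-\frac1{c+\mu_i}\right)=\frac12+\frac12H_{\mu_i}+(H_{2\mu_i}-H_{\mu_i}).$$
Finally, $H_{2\mu_i}-H_{\mu_i}<\ln2<\frac7{10}$.
\end{proof}

\end{document}
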